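\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\stm}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\prf}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\par\smallskip}
\newcommand{\vr}{v_{\rm rms}}

\begin{document}

\title{Exact Speed Limit and Self Trapping in the Extended Bose-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove bounds on the expansion velocity of bosons released into a $d$
dimensional lattice with hopping $J$, on-site repulsion $U$ and nearest
neighbour interaction $V$. They hold for the full quantum dynamics at all
times. For hard-core bosons we find the exact maximal velocity at a given
energy. For a large $n=1$ Mott cloud this limit is $\sqrt{d(4J^2-V^2)}$ if
$|V|<2J$ and zero otherwise. For $|V|\ge2J$ the velocity of an $L\times L$
cloud is $O(J^2/(|V|\sqrt L))$. At finite $U$ we obtain a bound in the whole
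attractive region $U>2d|V|$, and the exact many body binding threshold
$|V|=2JU/(U+4dJ)$. For the Gutzwiller dynamics we prove permanent self
trapping at finite $U$ under an explicit condition.
\begin{description}
\item[PACS numbers] 03.75.Kk, 67.85.-d, 05.30.Jp
\end{description}
\end{abstract}

\maketitle

Atoms in an optical lattice form a nearly isolated many body system whose
motion can be followed in real time. Their on-site interaction can be tuned
widely, and interactions between different sites are now available with
magnetic atoms \cite{baier} and with Rydberg dressing \cite{weckesser}. A
direct probe of these interactions is to switch off the trap and watch the
cloud spread. In two dimensions (2D), such experiments on fermions
\cite{schneider} and on bosons prepared in an $n=1$ Mott state
\cite{ronzheimer} found that interactions of either sign nearly stop the core.

Most theoretical work on the 2D bosonic problem is approximate. On-site
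interactions have been treated with the Gutzwiller ansatz \cite{jreissaty} and
with a self-consistent density matrix method \cite{schwingel}. Akta\c{s} and
Atav \cite{aktas} added a nearest neighbour interaction. In their Gutzwiller
simulations the expansion velocities drop to nearly zero once this interaction
exceeds a value of the order of the hopping. Clusters held together by
inter-site interactions and energy conservation were studied later in
Refs.~\cite{barbiero,li}. More is known in 1D, where the hard-core model is the
integrable XXZ chain with $|\Delta|=|V|/2J$. There a domain wall stays frozen
for $|\Delta|>1$ \cite{mossel} and melts with a front velocity proportional to
$\sqrt{1-\Delta^2}$ for $|\Delta|<1$ \cite{collura,stephan}.

The rigorous maximal speeds known in general dimension \cite{faupin,vu} depend
only on the hopping, so they cannot detect self trapping. Hamazaki's speed
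limit \cite{hamazaki} is closer to our aim. It has a square root form like
Eq.~(\ref{limit}) below, but it involves instantaneous quantities, such as the
kinetic energy, which are not conserved.

Here we derive a speed limit in terms of the conserved total energy. For
hard-core bosons it is optimal, and it turns the self trapping seen in
Ref.~\cite{aktas} into a theorem about the exact dynamics, valid at all times
and in every dimension. We also determine the finite on-site repulsions for
which energy conservation slows a Mott cloud.

We take $N$ bosons on $\mathbb Z^d$, with coordination number $z=2d$ and
\begin{eqnarray}
H&=&-J\sum_{\langle ij\rangle}(a_i^\dag a_j+a_j^\dag a_i)
+\frac U2\sum_in_i(n_i-1)\nonumber\\
&&+V\sum_{\langle ij\rangle}n_in_j .
\label{H}
\end{eqnarray}
Each bond is counted once, $J>0$, and $\hbar$ and the lattice spacing equal one.
The case $U=\infty$ means hard-core bosons. At fixed $N$ the operator $H$ is
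bounded. Complex conjugation, combined with $a_i\to-a_i$ on one sublattice,
maps solutions for $(U,V)$ to solutions for $(-U,-V)$ with the same densities
\cite{schneider}. It preserves Fock states up to a sign, so the results for
hard-core Mott clouds hold for both signs of $V$. Unless stated otherwise we
take $V\le0$ and $U>0$, and write
\[
W=-V,\qquad u=U/z,\qquad \varepsilon=\langle H\rangle/N .
\]

A Mott cloud is the Fock state with one atom on each site of a finite set $A$
of any shape. If $|\partial A|$ bonds leave $A$, then
\begin{equation}
\varepsilon=-dW(1-s),\qquad s=\frac{|\partial A|}{zN}.
\label{mott}
\end{equation}
A cube of side $L$ has $s=1/L$.

We also treat the Gutzwiller dynamics, that is, the variational evolution of
$\prod_i\sum_{n=0}^{n_{\max}}c^i_n|n\rangle_i$ with any finite $n_{\max}$. Put
$\rho_i=\langle n_i\rangle$. Both dynamics conserve $N=\sum_i\rho_i$ and
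$\langle H\rangle$, and both satisfy
$\dot\rho_i=\langle {\rm i}[H,n_i]\rangle$.

To define the velocity, fix a rectangular box of sites and let $f_i$ be the
squared Euclidean distance from $i$ to the box. We set
\begin{equation}
R^2=\frac1N\sum_if_i\rho_i+\frac d4,\qquad \vr=|\dot R| .
\label{R}
\end{equation}
If the box is a single site, $R$ differs from the rms radius of
Ref.~\cite{aktas} by at most $\sqrt d/2$. If the box contains the initial
cloud and $\vr\le v$, the fraction of atoms at distance $r$ or more from the box
at time $t$ is at most $(vt+\sqrt d/2)^2/r^2$. All our bounds hold for every
box. We assume $R(0)<\infty$. The estimate
$|\dot\rho_i|\le J\sum_{j\sim i}(\rho_i+\rho_j)$ and Gronwall's inequality then
keep $R$ finite and justify termwise differentiation.

For $u>W$ we define a binding scale $\mu$ and a number $\eta\ge0$ by
\begin{equation}
\mu=2J\cosh\eta=\max(2J,\mu_0).
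\label{mu}
\end{equation}
Here $\mu_0=W$ if $U=\infty$, and $\mu_0=uW/(u-W)$ if $W<u<3W$. For
$3W\le u<\infty$, $\mu_0$ is the positive root of
\begin{equation}
(\mu_0+u)(\mu_0-W)=4J^2 .
\label{root}
\end{equation}
In all three cases $\eta=0$ exactly when $W\le W_c$, where
\begin{equation}
W_c=\frac{2JU}{U+2zJ}.
\label{Wc}
\end{equation}

\stm{Theorem 1} \textit{Let $U>zW$. For every state with $\varepsilon\le0$ and
at every time,}
\begin{equation}
\vr^2\le
\begin{cases}
4dJ^2-\varepsilon^2/d, & \varepsilon\ge-2dJe^{-\eta},\\[2pt]
4Je^{-\eta}(\varepsilon+d\mu), & \varepsilon\le-2dJe^{-\eta}.
\end{cases}
\label{limit}
\end{equation}
\textit{A Mott cloud obeys the following bounds. If $W\le W_c$,}
\begin{equation}
\vr^2\le d\,[4J^2-(1-s)^2W^2].
\label{semi}
\end{equation}
\textit{If $U=\infty$ and $W\ge2J$,}
\begin{equation}
\vr^2\le4dJ^2(1+e^{-2\eta})\,s .
\label{hc}
\end{equation}
\textit{If $u\ge3W$ and $W\ge2J$,}
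\begin{equation}
\vr^2\le8dJ^2\Big[s+\frac{4J^2}{W(u+W)}\Big].
\label{soft}
\end{equation}
\textit{If $W<u<3W$, then with $w=(u-W)/2$,}
\begin{equation}
\vr^2\le4dJ^2\Big[\frac{sW}{w}+\frac{J^2}{w^2}\Big].
\label{soft2}
\end{equation}

By Eq.~(\ref{hc}), a hard-core cloud with $|V|\ge2J$ is self trapped, in the
sense that its velocity tends to zero with its surface to volume ratio,
uniformly in time. The threshold $|V|=2J$ itself is included. By
Eqs.~(\ref{soft}) and (\ref{soft2}), at any fixed ratio $U/W>z$ the velocity of
a large cloud is $O(J^2/W)$ at strong coupling.

The proof uses the fact that adding the outward current to $H$ only changes
the hopping amplitudes. Let
\begin{eqnarray}
h_{ij}(\tau)&=&-\tau a_i^\dag a_j-\tau^*a_j^\dag a_i-Wn_in_j\nonumber\\
&&+\frac u2\,[n_i(n_i-1)+n_j(n_j-1)],
\end{eqnarray}
so that $H=\sum_{\langle ij\rangle}h_{ij}(J)$. For $F=\sum_if_in_i$ we have
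$[a_i^\dag a_j,F]=(f_j-f_i)a_i^\dag a_j$. Hence, for real $\lambda$,
\begin{eqnarray}
&&H-\lambda\,{\rm i}[H,F]=\sum_{\langle ij\rangle}h_{ij}(\tau_{ij}),\nonumber\\
&&\tau_{ij}=J[1-{\rm i}\lambda(f_j-f_i)].
\label{twist}
\end{eqnarray}
We now use a discriminant argument of the kind introduced by Banica for the
nonlinear Schr\"odinger equation \cite{banica}.

\stm{Lemma 1} \textit{Suppose there are constants $\gamma$ and $K>0$ such that
the state satisfies}
\begin{equation}
\langle h_{ij}(\tau)\rangle\ge
-\frac12\Big(\gamma+\frac{|\tau|^2}{K}\Big)(\rho_i+\rho_j)
\label{hyp}
\end{equation}
\textit{for all bonds and all $|\tau|\ge J$. Then}
\begin{equation}
\vr^2\le\frac{4J^2}{K}\Big(\varepsilon+d\gamma+\frac{dJ^2}{K}\Big).
\label{master}
\end{equation}

\prf{Proof} If site $i$ lies at distance $m\ge1$ from the box along one axis,
its two neighbours on that axis contribute $(2m+1)^2+(2m-1)^2=8m^2+2$ to
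$\sum_{j\sim i}(f_j-f_i)^2$. For $m=0$ they contribute at most $2$. This sum is
therefore at most $8f_i+2d$, and
\begin{equation}
\sum_{\langle ij\rangle}(f_j-f_i)^2(\rho_i+\rho_j)\le8NR^2 .
\label{grad}
\end{equation}
Also $\langle{\rm i}[H,F]\rangle=2NR\dot R$. Taking the expectation of
Eq.~(\ref{twist}) gives
\[
\varepsilon+d\gamma+\frac{dJ^2}K-2\lambda R\dot R
+\frac{4J^2R^2}{K}\lambda^2\ge0
\]
for all $\lambda$. The discriminant is nonpositive, which is
Eq.~(\ref{master}).\done

The main step is a two site inequality that holds for arbitrary occupations.

\stm{Lemma 2} \textit{Let $g\ge\kappa=|\tau|>0$. Then
$h_{ij}(\tau)+g(n_i+n_j)\ge0$ if either}

(a) $W\le2gu/(2g+u)$, \textit{or}

(b) $u\ge2W$ \textit{and} $(2g+u)(2g-W)\ge4\kappa^2$.

\noindent\textit{For $U=\infty$ the condition is $W\le2g$.}

\prf{Proof} For $U=\infty$ the eigenvalues are $0$, $g\pm\kappa$ and $2g-W$.
For finite $U$, let $\psi_{k,l}$ be the amplitude for occupations $k,l$. For any
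positive weights $\omega_p$,
\begin{eqnarray*}
&&2\sqrt{(p+1)(q+1)}\,|\psi_{p+1,q}\psi_{p,q+1}|\\
&&\quad\le(p+1)\frac{\omega_p}{\omega_q}|\psi_{p+1,q}|^2
+(q+1)\frac{\omega_q}{\omega_p}|\psi_{p,q+1}|^2 .
\end{eqnarray*}
Summing over $p,q\ge0$ bounds the hopping term. The operator in the lemma is
thus at least the diagonal one with entries
\begin{eqnarray*}
\Gamma_{kl}&=&g(k+l)+\frac u2[k(k-1)+l(l-1)]-Wkl\\
&&-\kappa\Big(k\frac{\omega_{k-1}}{\omega_l}
+l\frac{\omega_{l-1}}{\omega_k}\Big),
\end{eqnarray*}
where a term with prefactor zero is omitted.

For (a), choose $\omega_p=g+up/2$. Then
\[
\Gamma_{kl}=k\omega_{k-1}\frac{\omega_l-\kappa}{\omega_l}
+l\omega_{l-1}\frac{\omega_k-\kappa}{\omega_k}-Wkl ,
\]
which is nonnegative if $kl=0$. Otherwise we use $\omega_l-\kappa\ge ul/2$ and
the arithmetic-geometric mean inequality:
\begin{equation}
\Gamma_{kl}\ge kl\,(u\sqrt{r_kr_l}-W),\qquad r_k=\omega_{k-1}/\omega_k .
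\label{amgm}
\end{equation}
The ratio $r_k$ increases with $k$, and $r_1=2g/(2g+u)$. This proves (a).

For (b), change only $\omega_0$, to the value $\kappa$. For $k,l\ge2$,
Eq.~(\ref{amgm}) is unaffected, and $r_k\ge1/2$ gives $\Gamma_{kl}\ge0$. Up to
symmetry, the remaining entries are $\Gamma_{00}=0$ and, with $k\ge2$,
\begin{eqnarray*}
\Gamma_{10}&=&g-\kappa,\qquad\Gamma_{k0}=0,\\
\Gamma_{11}&=&2g-W-4\kappa^2/(2g+u),\\
\Gamma_{k1}&=&k\frac{\omega_{k-1}}{\omega_1}(\omega_1-\kappa)
+g-\frac{\kappa^2}{\omega_k}-Wk\ \ge\ k\Big(\frac u2-W\Big).
\end{eqnarray*}
All of them are nonnegative.\done

\prf{Proof of Theorem 1} Fix $K\ge Je^\eta$. For $\kappa\ge J$ put
$m=2g=K+\kappa^2/K$. Then $g\ge\kappa$ and
\[
m\ge m_1:=K+J^2/K\ge\mu\ge\mu_0 .
\]
If $U=\infty$ or $u<3W$, the inequality $m\ge\mu_0$ is the hard-core condition
or condition (a) of Lemma~2.

If $3W\le u<\infty$, we check (b). Since $\kappa^2=K(m-K)$, it requires
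$P(m)\ge0$, where
\begin{eqnarray*}
P(m)&=&(m+u)(m-W)-4K(m-K)\\
&=&\nu^2+(u-W)m-uW,\qquad\nu=2K-m .
\end{eqnarray*}
Equation (\ref{root}) gives $P(m_1)\ge0$. If $K\le m\le2K-W$, then
$m\ge\nu\ge W$ and $P(m)\ge(\nu+u)(\nu-W)\ge0$. If $m\ge2K-W$, then
$P'(m)=u-W-2\nu\ge u-3W\ge0$. Together these facts give $P(m)\ge0$ for all
$m\ge m_1$.

So Eq.~(\ref{hyp}) holds with $\gamma=K$. With $y=J/K$, Lemma~1 gives
\begin{equation}
\vr^2\le4J[\varepsilon y+dJ(1+y^2)],\qquad0<y\le e^{-\eta}.
\label{y}
\end{equation}
Taking the infimum over $y$ yields Eq.~(\ref{limit}). For $W\le W_c$ we have
$\eta=0$ and $W\le2J$, so Eq.~(\ref{semi}) follows from Eq.~(\ref{mott}). For a
Mott cloud the choice $y=e^{-\eta}$ gives
\[
\vr^2\le4dJe^{-\eta}(sW+\mu-W).
\]
For $\mu=W$ this is Eq.~(\ref{hc}). Equation (\ref{soft}) follows from
$e^{-\eta}\le2J/\mu\le2J/W$ and $\mu-W=4J^2/(\mu+u)$.

Finally, let $W<u<3W$ and $\theta=W-w>0$. The bond operator with couplings
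$(u,W)$ equals the one with couplings $(3w,w)$ plus
$\frac\theta2[(n_i-n_j)^2-n_i-n_j]$. For the couplings $(3w,w)$ and $K=w$ we
have $P(m)=(m-w)^2\ge0$. Lemma~2(b) thus gives Eq.~(\ref{hyp}) with $K=w$ and
$\gamma=w+\theta=W$. Lemma~1 then gives Eq.~(\ref{soft2}).\done

The coupling $W_c$ that appears in these bounds is an exact threshold of the
model.

\stm{Theorem 2} \textit{Let $0<U\le\infty$. The bottom of the $N$ particle
spectrum equals the free value $-zJN$ for every $N$ if and only if $W\le W_c$.}

\prf{Proof} Broad and widely separated wave packets show that the bottom is at
most $-zJN$. For $W\le W_c$, Lemma~2(a) with $g=\kappa=J$ gives $H+zJN\ge0$.

For $W>W_c$, put every site of a cube in the normalized state proportional to
$|0\rangle+\alpha|1\rangle+c\alpha^2|2\rangle/\sqrt2$, with $c=2J/(2J+u)$, and
leave the other sites empty. On an interior bond, $h_{ij}(J)+J(n_i+n_j)$ has
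expectation
\[
\alpha^4[2J(1-c)^2+uc^2-W]+O(\alpha^6).
\]
The bracket equals $W_c-W<0$. Choose $\alpha$ small, and then the cube so large
that its boundary does not change the sign of the sum. Then $H+zJN$ has
negative expectation, and so it has negative spectrum for some $N$.\done

On the square lattice, $W_c=2JU/(U+8J)$ is the known threshold for binding two
particles \cite{kornilovitch}. Theorem~2 shows that no larger cluster binds
first. A coincidence of this kind was observed numerically for 1D dipolar
bosons \cite{morera}.

Next we ask whether Eq.~(\ref{limit}) can be improved. Call a pair
$(\varepsilon,v)$ attainable if, for every $\delta>0$, there are finitely
supported states with arbitrarily large $N$, with energy per particle within
$\delta$ of $\varepsilon$, and with $\limsup_{t\to\infty}R(t)/t\ge v-\delta$ in
the exact dynamics.

\stm{Theorem 3} \textit{{\rm(i)} The first line of Eq.~{\rm(\ref{limit})} is
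attainable. For $U=\infty$ so is the second, down to $\varepsilon=-d\mu$.}

\textit{{\rm(ii)} For finite $U$, the pair with $\varepsilon=-dW$ and
$v^2=4dJ^2\beta/(dW+\beta)$ is attainable, where
$4\beta=\sqrt{(U+W)^2+16J^2}-(U+W)$.}

\textit{{\rm(iii)} Let $0\le U<\infty$. If $V>0$, or if $V<0$ and $U<z|V|$, the
maximal free velocity $2\sqrt d\,J$ is attainable at the Mott energy
$\varepsilon=dV$.}

\prf{Proof} We first show, for any couplings and any $N$, that
\begin{equation}
\varepsilon=-2dJ\cos q,\qquad v=2\sqrt d\,J\sin q
\label{free}
\end{equation}
can be approached for $0<q\le\pi/2$. Take $N$ wave packets whose Fourier
transforms are smooth and supported near $(q,\dots,q)$. Choose the supports so
that the ranges of the velocity component $2J\sin k_1$ are disjoint. Let
$\Phi(t)$ be their normalized symmetric product, evolved with the hopping
Hamiltonian $H_0$. Let $\Pi$ be the hard-core projection if $U=\infty$, and the
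identity otherwise.

By nonstationary phase \cite{reed}, the norm of a packet on the set where $i/t$
lies outside a neighbourhood of its velocity range decays faster than any power
of $t$. The same therefore holds for the norm of $\Phi(t)$ on configurations
with two atoms at distance at most one. The bounded operator $H\Pi-\Pi H_0$
annihilates all other configurations. Thus $e^{{\rm i}Ht}\Pi\Phi(t)$ has an
integrable derivative and converges to a unit vector $\Psi$ (Cook's method
\cite{reed}). Since $\|e^{-{\rm i}Ht}\Psi-\Phi(t)\|\to0$, the state $\Psi$ has
the energy and the asymptotic velocity distribution of the free packets.
Truncating $\Psi$ to finite support changes its energy, and all probabilities
at all times, arbitrarily little. This proves Eq.~(\ref{free}), which is the
first line of Eq.~(\ref{limit}).

Now let $\chi$ be any finitely supported $N$ particle state, with energy per
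particle $\varepsilon_\chi$. Translate it so that
$\langle\chi|\Psi\rangle=\langle\chi|H|\Psi\rangle=0$. The values of $R^2$ in the
two states $\sqrt p\,\Psi\pm\sqrt{1-p}\,\chi$ have an average of at least
$pR_\Psi^2$. Hence, up to an arbitrarily small error, one of the two has
\begin{eqnarray}
&&\varepsilon=-2dJp\cos q+(1-p)\varepsilon_\chi,\nonumber\\
&&\limsup_{t\to\infty}R^2/t^2\ge4dJ^2p\sin^2q .
\label{mix}
\end{eqnarray}

To finish (i), let $U=\infty$ and $W>2J$. Take for $\chi$ a large Mott cube, and
take $\cos q=e^{-\eta}$. Then $\varepsilon+dW=2dJp\sinh\eta$, and the right side
of Eq.~(\ref{mix}) equals $4Je^{-\eta}(\varepsilon+dW)$. The range $0\le p\le1$
covers the second line.

For (ii), cover a large cube of even side by disjoint bonds, and put two atoms
in the two site ground state of Eq.~(\ref{H}) on each. That state has energy
$-W-2\beta$ and unit densities. Every other interior bond contributes $-W$, so
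$\varepsilon_\chi\to-dW-\beta$. Take $q=\pi/2$ and $p=\beta/(dW+\beta)$.

For (iii), put $m$ atoms on each site of a cube of fixed large side $\ell$. Then
$\varepsilon_\chi=U(m-1)/2+dVm(1-1/\ell)$ diverges with the sign of $V$ as
$m\to\infty$. Take $q=\pi/2$ and $1-p=dV/\varepsilon_\chi\to0$.\done

Thus Eq.~(\ref{limit}) is the exact speed limit for hard-core bosons, and also
for finite $U$ when $W\le W_c$. For $W\gg J$, part (ii) gives
$v^2\simeq8J^4/[W(U+W)]$. The bulk term of Eq.~(\ref{soft}) is therefore the
best that the energy can give, up to a factor depending only on $d$.

The rms velocity gives a large weight to a few fast atoms. To follow the core,
let $f_i$ in Eq.~(\ref{twist}) be the lattice distance from $i$ to $A$, and let
$\bar r=\sum_if_i\rho_i/N$. Take $U=\infty$, $W>2J$ and $\lambda=\sinh\eta$.
Then $|\tau_{ij}|\le W/2$, and Lemma~2 with $g=W/2$ bounds the right side of
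Eq.~(\ref{twist}) below by $-dWN$. So $\lambda\dot{\bar r}\le dWs$, that is,
\begin{equation}
\bar r(t)\le2dJs\,t\coth\eta .
\label{core}
\end{equation}
For a cube, moving a fixed fraction of the atoms a distance of order $L$ away
takes a time at least of order $L^2/J$. Free atoms need a time of order $L/J$.

At fixed size, the right side of Eq.~(\ref{hc}) does not vanish as
$W\to\infty$. For a square cloud, which has the least possible boundary, the
velocity does.

\stm{Theorem 4} \textit{Let $d=2$, $U=\infty$, $|V|\ge2J$ and $L\ge4$. At all
times an $L\times L$ Mott cloud has}
\begin{equation}
\vr\le\frac{J}{\sqrt L}\min\Big(4,\frac{192J}{|V|}\Big).
\label{square}
\end{equation}

\prf{Proof} The first bound follows from Eq.~(\ref{hc}). It implies the second
for $W\le4J$, so assume $W\ge4J$. For a configuration of $N=L^2$ atoms, let $B$
be the number of broken bonds, those with exactly one occupied end. Each allows
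one hop. The number of maximal runs of atoms in rows and columns is $B/2$. Any
$n$ atoms occupy at least $2\sqrt n$ rows and columns in total, so they have
$B\ge4\sqrt n$. In particular $X=B-4L\ge0$, and there are at most $X/2$ gaps
between consecutive runs.

Let $D$ count the hops that do not increase $B$. We claim that $D\le6X$.
Suppose an atom with $a$ occupied neighbours hops to a site with $b$ occupied
neighbours, the atom included. Then $B$ changes by $2(a+1-b)$, so a hop counted
by $D$ has $a\le1$ or $b\ge3$. An empty site with $b\ge3$ is a gap, and there are
at most $X/2$ such sites. If $M$ atoms have $a\le1$, deleting them lowers $B$ by
at least $2M$. Hence
\[
B-2M\ge4\sqrt{L^2-M}\ge4L-M,
\]
and $M\le X$. Each site takes part in at most four hops, which proves the claim.

Consider an operator $O=\sum_{\langle ij\rangle}(o_{ij}a_i^\dag a_j+{\rm h.c.})$.
Its expectation is a sum over pairs of configurations joined by a hop. Orient
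each pair so that $B$ does not increase, and apply the Cauchy-Schwarz inequality
on the graph of configurations, as in Ref.~\cite{hamazaki}:
\begin{equation}
\langle O\rangle^2\le4\langle D\rangle
\Big\langle\sum_{\rm broken}|o_{ij}|^2\Big\rangle .
\label{cs}
\end{equation}
If $T$ is the hopping term, then $H=T-2WN+WB/2$. Energy conservation gives
$W\langle X\rangle/2=-\langle T\rangle$. Since
$|\langle T\rangle|\le J\langle B\rangle$ and $W\ge4J$, we get
$\langle B\rangle\le8L$. Equation (\ref{cs}) with $O=T$ then gives
\[
\langle X\rangle\le96J^2\langle B\rangle/W^2\le768J^2L/W^2 .
\]
Finally, Eq.~(\ref{cs}) with $O={\rm i}[H,F]$, together with Eq.~(\ref{grad}),
gives $\vr^2\le48J^2\langle X\rangle/N\le192^2J^4/(W^2L)$.\done

We now turn to the Gutzwiller dynamics. Theorem~1 holds for it unchanged, since
the proof used only operator inequalities, the conservation laws and the
equation for $\dot\rho_i$. For product states the bulk term can be removed at
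finite $U$. A pure Fock state is stationary in this dynamics, so we allow any
product state and define $s$ by $\varepsilon=-dW(1-s)$. Bonds with both ends in
$|0\rangle$, or both in $|1\rangle$, do not contribute to $s$. A Mott core with
a superfluid shell therefore has $s=O(N_{\rm shell}/N)$, where $N_{\rm shell}$
counts the remaining bonds.

\stm{Theorem 5} \textit{Let $u\ge3W/2>0$ and suppose that}
\begin{equation}
\frac1{\mu_G}:=\frac1W+\frac1{u-W/2}\le\frac1{2J}.
\label{gcond}
\end{equation}
\textit{Write $\mu_G=2J\cosh\zeta$ with $\zeta\ge0$. Then every Gutzwiller
solution obeys, at all times,}
\begin{equation}
\vr^2\le4dJWe^{-\zeta}s .
\label{gutz}
\end{equation}

\prf{Proof} Consider one site, with $p_n=|c_n|^2$, $\phi=\langle a\rangle$,
$Q=\langle n(n-1)\rangle$ and $m=\sum_{n\ge2}(n-1)p_n\le Q/2$. We claim that
\begin{equation}
G:=uQ+W\rho(1-\rho)\ge\mu_G|\phi|^2 .
\label{site}
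\end{equation}
We have $|\phi|\le\phi_0+\phi_1$, with $\phi_0=\sqrt{p_0p_1}$ and
$\phi_1=\sum_{n\ge1}\sqrt{(n+1)p_np_{n+1}}$. The Cauchy-Schwarz inequality gives
\[
\phi_1^2\le Q\sum_{n\ge1}\frac{p_n}n,\qquad
m^2\le Q\sum_{n\ge1}\frac{n-1}n\,p_n ,
\]
so $\phi_1^2+m^2\le Q$. From $\rho=1-p_0+m$ we get
$\rho(1-\rho)\ge\phi_0^2-m-m^2$. Since $u-W/2\ge W$,
\begin{eqnarray*}
G&\ge&W\phi_0^2+(u-W/2)Q-Wm^2\\
&\ge&W\phi_0^2+(u-W/2)\phi_1^2\ \ge\ \mu_G(\phi_0+\phi_1)^2 .
\end{eqnarray*}
This proves Eq.~(\ref{site}). In a product state we use
$2\rho_i\rho_j\le\rho_i^2+\rho_j^2$, and the same inequality for $|\phi|$, to get
\[
\langle h_{ij}(\tau)\rangle+\frac W2(\rho_i+\rho_j)
\ge\frac12\sum_{k=i,j}\big(G_k-2|\tau||\phi_k|^2\big).
\]
For $K=Je^\zeta$ we have
$2|\tau|\le K+|\tau|^2/K=\mu_G+(|\tau|^2-J^2)/K$. Together with Eq.~(\ref{site})
and $|\phi_k|^2\le\rho_k$, this gives Eq.~(\ref{hyp}) with $\gamma=W-J^2/K$.
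Lemma~1 gives Eq.~(\ref{gutz}).\done

Condition (\ref{gcond}) is the usual mean field Mott lobe condition
\cite{oosten} at chemical potential $-dW$, with the Hartree shift $zW$
included. For $n_{\max}\ge2$ it is also necessary for the Mott state to minimize
the Gutzwiller energy per particle. Indeed, for small real $c_0,c_2$,
\[
G-2J|\phi|^2\simeq Wc_0^2+(2u-W)c_2^2-2J(c_0+\sqrt2c_2)^2,
\]
and this form is nonnegative exactly when Eq.~(\ref{gcond}) holds. In 2D with
$V=-3J$, for example, the condition reads $U\ge30J$.

We draw two conclusions. First, self trapping by nearest neighbour interactions
is a property of the exact dynamics and needs neither integrability nor a mean
field approximation. A large hard-core Mott cloud is trapped for $|V|\ge2J$,
while for $|V|<2J$ there are clouds of the same energy that expand at the speed
$\sqrt{d(4J^2-V^2)}$. Those clouds are specially prepared. We have not proved
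that the Mott state itself expands below the threshold, and our bounds do not
restrict the velocity of a dilute outer edge.

Second, a finite on-site repulsion breaks the symmetry between the two signs of
$V$. Leaving aside the borderline $U=z|V|$, conservation of the mean energy
lowers the speed limit of a large Mott cloud precisely when $V<0$ and $U>z|V|$.
Ref.~\cite{aktas} reports trapping also for repulsive $V$ and for weak $U$. By
Theorem~3(iii), no bound that uses only the mean energy can establish this for
the exact dynamics, and its lifetime in those regimes remains open.

\end{document}
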